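\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\A}{\mathbf A_k}

\title[Homeomorphism types of spaces of valuations]{Homeomorphism types of spaces of valuations:\\ a short proof of de Felipe's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann--Zariski space, normalized non-Archimedean link, infinitely near point, dual graph}
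\subjclass[2020]{14B05, 14E15, 13A18}

\begin{document}

\begin{abstract}
De Felipe proved that the homeomorphism types of the Riemann--Zariski space and of the normalized non-Archimedean link at a closed point of a variety record exactly the dimension when the point is regular, and exactly the core of the dual graph when the variety is a normal surface. We give short proofs of both theorems, in any characteristic, from textbook results. In the regular case an identity between two norms replaces the extension of valuations to the henselization. For surfaces we match infinitely near points, and no theory of valuative trees is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $x$ be a closed point of an algebraic variety $X$ over an algebraically closed field $k$. Two spaces of valuations are attached to it. The \emph{Riemann--Zariski space} $\RZ(X,x)$ is made of the valuations of the function field centered at $x$, with the Zariski topology. The \emph{normalized non-Archimedean link} $\NL(X,x)$ comes from Berkovich geometry \cite{Ber,Fan} and is made of the normalized real semivaluations of $\mathcal O_{X,x}$. De Felipe \cite{dF} classified both spaces up to homeomorphism at regular points and at points of normal surfaces. Our aim is to reprove this classification by simpler means, using no result of \cite{dF}.

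We begin with regular points.

\begin{mainthm}[de Felipe]\label{A}
For regular closed points $x\in X$ and $y\in Y$ of varieties over $k$ of positive dimension, these conditions are equivalent:
\begin{enumerate}[(1)]
\item $\RZ(X,x)$ is homeomorphic to $\RZ(Y,y)$;
\item $\NL(X,x)$ is homeomorphic to $\NL(Y,y)$;
\item $\dim X=\dim Y$.
\end{enumerate}
\end{mainthm}

The main point is that \'etale coordinates identify $\RZ(X,x)$ with $\RZ(\A^d,0)$. In \cite{dF} this rests on a theorem of \cite{HOST} about extending valuations to the henselization. De Felipe and Teissier \cite{dFT} later treated the henselization of an arbitrary local domain, by means of standard \'etale algebras and the conjugacy of extensions of a valuation. We start from the same observation as they do: a standard \'etale polynomial has exactly one root of positive value. The identity \eqref{norm} then gives both the uniqueness of the extension and its continuity. We also compute the covering dimension of the link by counting rationally independent values, where \cite{dF} appeals to the dimension theory of Berkovich spaces.

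Suppose next that $X$ is a normal surface. A \emph{good resolution} of $(X,x)$ is a proper birational morphism from a smooth surface whose reduced fiber over $x$ is a normal crossings divisor with smooth components, any two of which meet at most once. Its \emph{dual graph} has a vertex for each component and an edge for each crossing; it is connected by Zariski's main theorem. The \emph{core} of a finite connected graph is what remains when vertices of degree one are removed, with their edges, for as long as possible. The core of a tree is declared empty. Two graphs are \emph{equivalent} if their cores have homeomorphic topological realizations.

\begin{mainthm}[de Felipe]\label{B}
Let $x\in X$ and $y\in Y$ be closed points of normal surfaces over $k$, and let $\Gamma$ and $\Gamma'$ be the dual graphs of good resolutions of $(X,x)$ and $(Y,y)$. These conditions are equivalent:
\begin{enumerate}[(1)]
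\item $\RZ(X,x)$ is homeomorphic to $\RZ(Y,y)$;
\item $\NL(X,x)$ is homeomorphic to $\NL(Y,y)$;
\item $\Gamma$ is equivalent to $\Gamma'$.
\end{enumerate}
\end{mainthm}

We keep the cycle of implications of \cite{dF} and shorten each step. The implication $(1)\Rightarrow(2)$ uses a map $\RZ(X,x)\to\NL(X,x)$, whose continuity is proved in \cite{dF} through several normalized blowing-ups. Once the map is written as a Dedekind cut, a device familiar from adic spaces, its continuity is immediate.

For $(2)\Rightarrow(3)$, \cite{dF} relies on the structure of the valuative tree \cite{FJ}. We only use that a circle cannot be disconnected by one point. This shows that the core is the smallest closed connected subset of the link containing all circles, a description borrowed from the treatment of local dendrites in \cite{HLP}.

For $(3)\Rightarrow(1)$, \cite{dF} glues infinitely many homeomorphisms given by Theorem~\ref{A}, and checks continuity on sequences thanks to Favre's theorem \cite{Fav} that the space is Fr\'echet--Urysohn. We observe instead that the whole projective system of exceptional curves is determined by the dual graph and the cardinality of $k$, so no gluing is required.

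Both spaces are known to be projective limits over resolutions. For $\RZ(X,x)$ this goes back to Zariski \cite[Ch.~VI, \S17]{ZS}; see \cite{HLO} for its relation to the tree of infinitely near points. For $\NL(X,x)$ see \cite[Ch.~6]{FJ} and \cite{Sh} at regular points, and \cite[Theorem~2.27]{GR}, whose evaluation maps we use, in general. We include proofs of both descriptions. Apart from basic algebraic geometry and valuation theory, we quote only Zariski's compactness theorem, the local structure of \'etale morphisms, principalization on smooth surfaces, and the first properties of covering dimension. Each is stated where it is used.

Section~\ref{spaces} defines the two spaces and the map between them. Theorem~\ref{A} is proved in Section~\ref{regular}. Section~\ref{graphs} contains a lemma on finite graphs, and Section~\ref{surfaces}, which is independent of Section~\ref{regular}, contains the proof of Theorem~\ref{B}.

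Throughout, varieties are integral and separated. We write $R=\mathcal O_{X,x}$, $\m$ for its maximal ideal, $K$ for its fraction field, and $d=\dim X>0$. All valuations are trivial on $k$.

\section{The two spaces of valuations}\label{spaces}

\subsection{The Riemann--Zariski space}

The points of $\RZ(X,x)$ are the valuations $\nu$ of $K$, up to equivalence, whose ring $R_\nu$ dominates $R$. The topology is generated by the sets
\[
U(f)=\{\nu : \nu(f)\geq0\},\qquad f\in K.
\]
Thus $\nu'$ lies in the closure of $\nu$ exactly when $R_{\nu'}\subseteq R_\nu$. Zariski's compactness theorem says that the space of all valuation rings of $K$ containing $R$ is quasi-compact \cite[Ch.~VI, \S17, Theorem~40]{ZS}. Hence so is its closed subspace $\RZ(X,x)$.

Elements of $R$ whose values are finite and linearly independent over $\mathbf Q$ are algebraically independent over $k$, because distinct monomials in them have distinct values. Therefore
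\begin{equation}\label{rank}
\text{the finite values span a $\mathbf Q$-vector space of dimension at most $d$.}
\end{equation}

\begin{proposition}\label{dimRZ}
The largest $r$ such that $\RZ(\A^d,0)$ contains distinct points $\nu_1,\dots,\nu_r$, each in the closure of the preceding one, is $d$.
\end{proposition}

\begin{proof}
In such a chain $K\supsetneq R_{\nu_1}\supsetneq\dots\supsetneq R_{\nu_r}$, so $\nu_r$ has rank at least $r$. The rank is at most the rational rank, so $r\leq d$ by \eqref{rank}. To get a chain with $r=d$, let $\nu_j(\sum c_\alpha z^\alpha)$ be the lexicographic minimum of the vectors $(|\alpha|,\alpha_1,\dots,\alpha_{j-1})$ with $c_\alpha\neq0$. The rings $R_{\nu_j}$ decrease, and $z_d/z_j\in R_{\nu_j}\setminus R_{\nu_{j+1}}$ for $j<d$.
\end{proof}

\subsection{The normalized non-Archimedean link}

A \emph{semivaluation} is a map $v:R\to[0,\infty]$ with $v(0)=\infty$, $v(k^*)=0$, $v(fg)=v(f)+v(g)$ and $v(f+g)\geq\min\{v(f),v(g)\}$. Statement \eqref{rank} holds for semivaluations, with the same proof. For a valuation or a semivaluation, the value of an ideal is the least value of its elements; it is attained on any finite set of generators.

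The link $\NL(X,x)$ is the set of semivaluations with $v(\m)=1$, with the topology of pointwise convergence. It is closed in $[0,\infty]^R$, hence compact Hausdorff. In Berkovich's language it is defined as the quotient of $\{v:0<v(\m)<\infty\}$ by scaling, where $v=-\log|\cdot|$. This is the same space, since $v\mapsto v/v(\m)$ is a continuous retraction whose fibers are the orbits.

A space has \emph{covering dimension} at most $n$ if every finite open cover has an open refinement in which no point lies in more than $n+1$ sets. We use three standard facts \cite[Ch.~3]{Pe}. The cube $[0,1]^n$ has dimension $n$. Dimension does not increase on passing to a closed subset. A normal space which is a countable union of closed subsets of dimension at most $n$ has dimension at most $n$.

\begin{proposition}\label{dimNL}
The space $\NL(\A^d,0)$ has covering dimension $d-1$.
\end{proposition}

\begin{proof}
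The monomial valuations with weights $(1,s)$, $s\in[1,2]^{d-1}$, depend continuously and injectively on $s$. They form a closed $(d-1)$-cube, which gives the lower bound.

For the upper bound we approximate the link by tropicalizations, in the spirit of \cite{Pa}. Any open cover is refined by a finite cover by basic open sets. These involve finitely many functions $f_1,\dots,f_n$, so they are pulled back from the compact image $W\subseteq[0,\infty]^n$ of $v\mapsto(v(f_i))_i$. It is therefore enough to prove that $\dim W\leq d-1$.

For each $v$, the number $1$ is a value. By \eqref{rank}, the finite $v(f_i)$ are thus rational linear combinations of $1$ and of at most $d-1$ other numbers. So each point of $W$ lies, up to the order of the coordinates, in a set $L\times\{\infty\}^j$, where $L\subseteq\mathbf R^{n-j}$ is an affine subspace defined over $\mathbf Q$ of dimension at most $d-1$. There are countably many such sets, and each is a countable union of closed cubes of dimension at most $d-1$. Hence $\dim W\leq d-1$.
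\end{proof}

\subsection{The map between the two spaces}

Let $\nu\in\RZ(X,x)$, and let $\gamma$ be $\infty$ or a nonnegative element of its value group. We measure $\gamma$ against $\nu(\m)>0$ by setting
\[
[\gamma]=\sup\{a/b : b\gamma\geq a\nu(\m)\}=\inf\{a/b : b\gamma\leq a\nu(\m)\}\in[0,\infty],
\]
where $a\geq0$ and $b\geq1$ are integers. The two expressions agree because the two sets cover $\mathbf Q_{\geq0}$ and no element of the first exceeds an element of the second. The first expression is superadditive in $\gamma$ and the second is subadditive. So $\gamma\mapsto[\gamma]$ is additive and nondecreasing, with $[0]=0$ and $[\nu(\m)]=1$. We obtain a map
\[
\pi:\RZ(X,x)\to\NL(X,x),\qquad \pi(\nu)(f)=[\nu(f)].
\]

\begin{lemma}\label{cont}
For $f\in K^*$, the function $\nu\mapsto[\nu(f)]$ is continuous on $U(f)$. In particular $\pi$ is continuous.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_s$ be nonzero generators of $\m$. The conditions $b\nu(f)\geq a\nu(\m)$ and $b\nu(f)\leq a\nu(\m)$ define the open sets $\bigcup_iU(f^b/z_i^a)$ and $\bigcap_iU(z_i^a/f^b)$. Now $[\nu(f)]>c$ means that the first holds for some $a/b>c$, and $[\nu(f)]<c$ means that the second holds for some $a/b<c$.
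\end{proof}

\section{Regular points}\label{regular}

In this section $x$ is regular. Fix regular parameters $z_1,\dots,z_d$, and let $R_0=k[z]_{(z)}\subseteq R$, with maximal ideal $\m_0$ and fraction field $K_0$. Then $R_0/\m_0^n\cong R/\m^n$ for all $n$, and the map to $\A^d$ given by the $z_i$ is \'etale at $x$.

\subsection{The link at a regular point}

The following is the completion argument of \cite[\S3.1]{dF}.

\begin{proposition}\label{regNL}
Restriction to $R_0$ is a homeomorphism $\NL(X,x)\to\NL(\A^d,0)$.
\end{proposition}

\begin{proof}
It is a continuous map of compact Hausdorff spaces, so we need only show that it is bijective. For $f\in R$ choose $f_n\in R_0$ with $f-f_n\in\m^n$. If $v\in\NL(\A^d,0)$ and $g\in R_0$, then $\min\{v(g),n\}$ depends only on $g$ modulo $\m_0^n$. So either $v(f_n)$ is eventually constant or $v(f_n)\geq n$ for all $n$, and $\tilde v(f)=\lim v(f_n)$ does not depend on the choices. The axioms pass to the limit, so $\tilde v$ is a semivaluation extending $v$. It is normalized because the $z_i$ generate $\m$. Any normalized extension $v'$ satisfies $\min\{v'(f),n\}=\min\{v(f_n),n\}$ for all $n$, so $v'=\tilde v$.
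\end{proof}

\subsection{The Riemann--Zariski space at a regular point}

The local structure theorem for \'etale morphisms \cite[Tag~00UE]{St} says that $R$ is a localization of $R_0[t]$, where $t\in R$ is a root of a monic $Q\in R_0[T]$ and $Q'(t)$ is a unit of $R$. Subtracting a constant, we may assume that $t\in\m$. Then $R=R_0[t]_{(\m_0,t)}$, so a valuation of $K$ dominates $R$ if and only if it dominates $R_0$ and is positive on $t$.

\begin{proposition}\label{regRZ}
Restriction to $K_0$ is a homeomorphism $\rho:\RZ(X,x)\to\RZ(\A^d,0)$.
\end{proposition}

\begin{proof}
Since $R_0$ is factorial, the minimal polynomial $P$ of $t$ over $K_0$ divides $Q$ in $R_0[T]$. So $P'(t)$ is a unit of $R$. It follows that $P$ is separable and that $0$ is a simple root of $P$ modulo $\m_0$. Let $\sigma_1=\mathrm{id},\dots,\sigma_n$ be the $K_0$-embeddings of $K=K_0(t)$ into an algebraic closure $\overline K$. Reducing $P=\prod_i(T-\sigma_i t)$ to the residue field, we see that
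\begin{equation}\label{root}
\begin{gathered}
\text{a valuation of $\overline K$ dominating $R_0$ is positive}\\
\text{on exactly one $\sigma_it$, and zero on the others.}
\end{gathered}
\end{equation}

The map $\rho$ is clearly continuous. It is surjective: extend a point of $\RZ(\A^d,0)$ to a valuation $\omega$ of $\overline K$, and choose $i$ with $\omega(\sigma_it)>0$; then $\omega\circ\sigma_i$ is a preimage.

Now fix $f\in K^*$ and consider the two norms
\[
A=\prod_i\bigl(\sigma_if+(\sigma_it)\,T\bigr),\qquad B=\prod_i(\sigma_if+T),
\]
which are nonzero elements of $K_0[T]$. Let $\nu\in\RZ(X,x)$. Extend it to $\overline K$, and then to $\overline K[T]$ by taking the least value of the coefficients; this is a valuation by Gauss's lemma. As $\nu(t)>0$, \eqref{root} shows that the $i$-th factors of $A$ and $B$ have the same value for $i\geq2$. Therefore
\begin{equation}\label{norm}
\nu(A)-\nu(B)=\min\{\nu(f),\nu(t)\}-\min\{\nu(f),0\}.
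\end{equation}
The right side is zero if $\nu(f)\leq0$ and positive otherwise. So $\nu\in U(1/f)$ if and only if $\nu(A)\leq\nu(B)$. In other words,
\[
U(1/f)=\rho^{-1}\Bigl(\bigcup_a\bigcap_b U(b/a)\Bigr),
\]
where $a$ and $b$ run over the nonzero coefficients of $A$ and $B$. The sets $U(1/f)$ distinguish the points of $\RZ(X,x)$ and generate its topology. As each is the preimage of an open set, the continuous surjection $\rho$ is injective and is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Propositions~\ref{regNL} and~\ref{regRZ}, the homeomorphism type of each space depends only on $d$. By Propositions~\ref{dimRZ} and~\ref{dimNL}, it determines $d$.
\end{proof}

\begin{remark}
The idea of testing the sign of $\nu(f)$ on symmetric functions of the conjugates of $f$ appears in \cite[\S3.2]{dF}, with the minimal polynomial of $f$. One must however cancel the contribution of the other conjugates: if $t^2+t=z_1$, the unit $1/(1+t)$ has norm $-1/z_1$. This is the role of the second norm.
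\end{remark}

\section{Finite graphs}\label{graphs}

Our graphs are finite and connected, without loops or multiple edges. We write $|\Gamma|$ for the topological realization of $\Gamma$. A \emph{circle} in a space is a subspace homeomorphic to $\mathbf S^1$. The empty set counts as connected. A \emph{modification} of a graph either subdivides an edge or attaches a leaf, that is, a new vertex joined to one old vertex. Part (c) below is \cite[Proposition~4.9]{dF}.

\begin{lemma}\label{graph}
Let $\Gamma$ and $\Gamma'$ be graphs.
\begin{enumerate}[(a)]
\item $|\Core(\Gamma)|$ is the smallest closed connected subset of $|\Gamma|$ containing all circles.
\item If $a\neq b$ are points of $|\Gamma|$ and $a\notin|\Core(\Gamma)|$, then uncountably many points separate $a$ from $b$.
\item $\Gamma$ and $\Gamma'$ are equivalent if and only if they become isomorphic after finitely many modifications of each.
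\end{enumerate}
\end{lemma}

\begin{proof}
An edge on no circle is a \emph{bridge}: each of its interior points cuts $|\Gamma|$ in two.

(a) This is clear for trees. Otherwise, removing a leaf preserves connectedness and circles, so the core has the stated properties. Any other such subset contains the edges lying on circles. As the core has no vertex of degree one, each of its bridges has a circle on both sides, so the subset contains these bridges too.

(b) An arc from $a$ to $b$ begins with an open interval inside an edge which is not in the core, hence is a bridge. Each point of this interval separates $a$ from $b$.

(c) Attaching a leaf does not change the core, and by (a) a subdivision does not change its realization. Conversely, given a homeomorphism between nonempty cores, subdivide each core at the images of the vertices of the other. The two cores are then the same graph $H$. If both graphs are trees, let $H$ be one vertex of each. In either case both graphs arise from $H$ by successively attaching leaves. So their union along $H$ arises in this way from each of them.
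\end{proof}

\section{Points of normal surfaces}\label{surfaces}

In this section $X$ is a normal surface.

\subsection{The link as a Hausdorff quotient}

As in \cite[\S5.1]{dF}, normality serves to control the fibers of $\pi$.

\begin{proposition}\label{haus}
The map $\pi$ is surjective, and every continuous map from $\RZ(X,x)$ to a Hausdorff space factors continuously through $\pi$.
\end{proposition}

\begin{proof}
Let $v\in\NL(X,x)$. The prime ideal $\p=v^{-1}(\infty)$ is not $\m$, so by normality $R_\p$ is $K$ or a discrete valuation ring. Hence every element of $K$ is a fraction $f/g$ with $f,g\in R$ not both in $\p$. Now $v$ induces a valuation of the residue field of $R_\p$. Let $V\subseteq R_\p$ be the preimage of its ring. For fractions as above,
\begin{equation}\label{frac}
f/g\in V\iff v(f)\geq v(g).
\end{equation}
So $V$ is a valuation ring dominating $R$, and defines a point $\nu_v\in\RZ(X,x)$. Choose $z\in\m$ with $v(z)=1$. By \eqref{frac} we have $\nu_v(\m)=\nu_v(z)$, and $f^b/z^a\in V$ if and only if $v(f)\geq a/b$. Thus $\pi(\nu_v)=v$.

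Suppose that $\pi(\nu)=v$. Then $\nu(f)\geq\nu(g)$ implies $v(f)\geq v(g)$, so $R_\nu\subseteq V$ by \eqref{frac}. Hence the fiber $\pi^{-1}(v)$ lies in the closure of $\nu_v$, and any continuous map to a Hausdorff space is constant on it. Finally, $\pi$ is a quotient map, being a continuous surjection from a quasi-compact space to a Hausdorff one.
\end{proof}

\subsection{Infinitely near points}\label{near}

A closed point of the exceptional curve of a good resolution is \emph{free} if it lies on one component, and \emph{satellite} if it lies on two. Blowing it up gives another good resolution. The dual graph gains a leaf in the first case and has an edge subdivided in the second, and every modification occurs in this way.

We use principalization on smooth surfaces: after finitely many such blowing-ups, a given nonzero ideal of $R$ becomes principal at each point of the exceptional curve. (Remove its divisorial part and apply \cite[Tag~0AHH]{St}.) By Lemma~\ref{graph}(c), we may assume in Theorem~\ref{B} that the given resolutions make the maximal ideals locally principal. Fix such a resolution $X_\emptyset\to X$, with exceptional curve $E_\emptyset$.

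The \emph{infinitely near points} of level $0$ are the closed points of $E_\emptyset$. Blowing up a point $p$ of level $n$ creates a projective line $D_p$, whose closed points are the \emph{children} of $p$ and have level $n+1$. A \emph{prime} is a component of $E_\emptyset$ or a line $D_p$; we identify it with its strict transforms. Every prime has $|k|$ closed points, being a finite cover of $\mathbf P^1_k$. Since the crossings are normal, incidence obeys two rules.
\begin{enumerate}[(a)]
\item The satellite points of level $0$ correspond to the edges of the dual graph. Each component of $E_\emptyset$ has $|k|$ free points of level $0$.
\item For each prime $D$ through $p$, exactly one child of $p$ lies on $D$, and the primes through this child are $D$ and $D_p$. The other $|k|$ children lie on $D_p$ only.
\end{enumerate}

A \emph{cluster} is a finite set $F$ of infinitely near points which is closed under taking parents. Clusters form a directed set under inclusion. Blowing up the points of $F$ gives a good resolution $X_F$, with dual graph $\Gamma_F$ and exceptional curve $E_F$. We give $E_F$ its Zariski topology, generic points included.

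The projective system of the spaces $E_F$ can be read off from parenthood and incidence. The components of $E_F$ are those of $E_\emptyset$ and the $D_p$ with $p\in F$. Its closed points are the points outside $F$ which have level $0$ or a parent in $F$. Its closed subsets are the finite unions of components and closed points. The map $E_{F\cup\{p\}}\to E_F$ sends $D_p$ to $p$ and is the identity elsewhere.

\begin{proposition}\label{limRZ}
Taking centers gives a homeomorphism $\RZ(X,x)\to\varprojlim E_F$.
\end{proposition}

\begin{proof}
Each $\nu$ has a center $c_F(\nu)\in E_F$, by properness. The map $c_F$ is continuous, since the preimage of an affine chart $\operatorname{Spec}k[h_1,\dots,h_s]$ of $X_F$ is $\bigcap_i U(h_i)$.

Let $(\xi_F)$ be a point of the limit, and let $V=\bigcup_F\mathcal O_{X_F,\xi_F}$. This is a local ring dominating each term. For nonzero $f,g\in R$, principalizing $(f,g)$ shows that $f/g$ or $g/f$ lies in $V$. So $V$ is a valuation ring with centers $\xi_F$. Any valuation ring with these centers dominates $V$, hence equals it. Thus our map is bijective, and $R_\nu=\bigcup_F\mathcal O_{X_F,c_F(\nu)}$. By this equality, $U(h)$ is the union over $F$ of the preimages of the open subsets of $E_F$ where $h$ is regular. So the inverse map is continuous.
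\end{proof}

\subsection{The core inside the link}

On $X_F$ the ideal $\m$ defines a divisor $\sum b_DD$, where $D$ runs over the components of $E_F$ and $b_D\geq1$. We realize $|\Gamma_F|$ as the set
\[
\Delta_F=\Bigl\{(w_D)_D : w_D\geq0,\ \sum b_Dw_D=1,\ \text{the $D$ with $w_D>0$ have a common point}\Bigr\},
\]
and we call $C_F\subseteq\Delta_F$ its core.

For $\nu\in\RZ(X,x)$, let $\nu(D)$ be the value of a local equation of $D$ at $c_F(\nu)$. Since $\sum b_D\nu(D)=\nu(\m)$, the point $([\nu(D)])_D$ lies in $\Delta_F$. It depends continuously on $\nu$ by Lemma~\ref{cont}, because the same equations serve on a neighborhood of $c_F(\nu)$. By Proposition~\ref{haus} we get a continuous map
\[
r_F:\NL(X,x)\to\Delta_F,\qquad r_F(\pi(\nu))=([\nu(D)])_D.
\]
It is surjective. Indeed, the vertex $D$ comes from $\operatorname{ord}_D$, and an interior point $w$ of the edge $DD'$ comes from the monomial valuation at $D\cap D'$ giving weights $w_D,w_{D'}$ to local equations of $D,D'$.

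Let $F'=F\cup\{p\}$. The total transform in $X_{F'}$ of a component $D$ of $E_F$ is $D+D_p$ if $p\in D$, and $D$ otherwise. So $b_{D_p}=\sum_{D\ni p}b_D$ and $r_F=\lambda\circ r_{F'}$, where $\lambda:\Delta_{F'}\to\Delta_F$ is given by
\[
\lambda(w)_D=w_D+w_{D_p}\ \text{ if }p\in D,\qquad \lambda(w)_D=w_D\ \text{ otherwise}.
\]
If $p$ is free, $\lambda$ collapses the new edge to its old vertex and is the identity elsewhere. If $p$ is satellite, $\lambda$ sends the new vertex to an interior point of the subdivided edge and is a homeomorphism. Call a point \emph{irrational} if one of its coordinates is; vertices are not irrational. In both cases:
\begin{enumerate}[(i)]
\item $C_{F'}$ is mapped homeomorphically onto $C_F$;
\item an irrational point of $\Delta_F$ has exactly one preimage, which is irrational.
\end{enumerate}
By composition we get maps $\Delta_{F'}\to\Delta_F$ satisfying (i) and (ii) for all clusters $F\subseteq F'$. They do not depend on the order of the blowing-ups, as $r_{F'}$ is surjective.

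\begin{proposition}\label{limNL}
The maps $r_F$ give a homeomorphism $\NL(X,x)\to\varprojlim\Delta_F$.
\end{proposition}

\begin{proof}
This is a continuous map of compact Hausdorff spaces. Its image is dense because each $r_F$ is surjective, so it remains to prove injectivity. Let $f\in R$ and $n\geq1$, and choose $F$ principalizing $(f)+\m^n$. As this ideal contains $\m^n$, it defines a divisor $\sum e_DD$ supported on $E_F$. Then $\min\{\nu(f),n\nu(\m)\}=\sum e_D\nu(D)$ for all $\nu$. Since $\pi$ is surjective, it follows that
\[
\min\{v(f),n\}=\sum e_D\,r_F(v)_D\qquad\text{for all }v\in\NL(X,x).
\]
So the points $r_F(v)$ determine $v$.
\end{proof}

\begin{proposition}\label{core}
There is a smallest closed connected subset of $\NL(X,x)$ containing all circles, and it is homeomorphic to $|\Core(\Gamma_\emptyset)|$.
\end{proposition}

\begin{proof}
Let $C=\varprojlim C_F$, viewed in $\NL(X,x)$ by Proposition~\ref{limNL}. By (i), each $r_F$ maps $C$ homeomorphically onto $C_F$. In particular $C$ is closed and connected.

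Suppose that a circle $S$ has a point $v\notin C$, and let $v'$ be another point of $S$. For $F$ large enough, $r_F(v)\notin C_F$ and $r_F(v)\neq r_F(v')$. By Lemma~\ref{graph}(b), some irrational point $w\in\Delta_F$ separates $r_F(v)$ from $r_F(v')$. Then $S\setminus r_F^{-1}(w)$ is disconnected. This is absurd, because $r_F^{-1}(w)$ is a single point by (ii). So $C$ contains all circles.

Let $Z$ be a closed connected subset containing all circles. Each circle of $\Delta_F$ lies in $C_F$, so it is the image of a circle of $C$ and lies in $r_F(Z)$. By Lemma~\ref{graph}(a), $r_F(Z)\supseteq C_F$ for all $F$. Thus every neighborhood of a point of $C$ meets $Z$, and $C\subseteq Z$.
\end{proof}

\subsection{The classification}

We can now prove Theorem~\ref{B}.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
By Proposition~\ref{haus}, a homeomorphism of Riemann--Zariski spaces and its inverse descend to mutually inverse continuous maps between the links.
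\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Proposition~\ref{core} recovers the realization of the core from the topology of the link.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
By Lemma~\ref{graph}(c), after further blowing-ups we may assume that $X_\emptyset$ and $Y_\emptyset$ have isomorphic dual graphs. We match their primes and their infinitely near points by induction on the level, using rules (a) and (b) of Subsection~\ref{near}.

The graph isomorphism matches the components of the exceptional curves and the satellite points of level $0$. On each pair of matched components, match the free points of level $0$ by any bijection. Suppose that $p$ is matched with $q$, and the primes through $p$ with the primes through $q$. Match $D_p$ with $D_q$. For each prime $D$ through $p$, match the child of $p$ on $D$ with the child of $q$ on the partner of $D$. Match the remaining children by any bijection.

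The resulting bijections preserve parenthood, incidence and the assignment $p\mapsto D_p$. So they identify the clusters on both sides, and the two projective systems of topological spaces $(E_F)$. By Proposition~\ref{limRZ}, $\RZ(X,x)$ and $\RZ(Y,y)$ are homeomorphic.
\end{proof}

\begin{remark}
The ground fields of $X$ and $Y$ were compared only through their cardinality. Theorem~\ref{B} therefore holds for surfaces over two algebraically closed fields of the same cardinality, even if their characteristics differ.
\end{remark}

\end{document}
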